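\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{open}[theorem]{Open problem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\ball}{\mathbb B}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Sharp and quantitative P\'olya estimates\\ for all the Dirichlet eigenvalues of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain with Dirichlet eigenvalues $\lambda_j(\Omega)$. We extend P\'olya's perimeter inequality from the first eigenvalue to the whole spectrum:
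\[
\sqrt{\lambda_j(\Omega)}<2\pi\Big(\frac{j-1}{\omega_n|\Omega|}\Big)^{1/n}+\frac\pi2\,\frac{P(\Omega)}{|\Omega|},\qquad j\ge1.
\]
Both constants are sharp in every dimension. We then prove a quantitative version, uniform in $j$, and a bound from below. It follows that every frequency $\sqrt{\lambda_j(\Omega)}$ differs from its Weyl approximation by less than $\frac\pi2P(\Omega)/|\Omega|$, and that $\pi/2$ is the best constant with this property.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain, with measure $|\Omega|$ and perimeter $P(\Omega)$. We study the eigenvalues $0<\lambda_1(\Omega)<\lambda_2(\Omega)\le\dots$, repeated according to multiplicity, of the problem
\[
\begin{cases}-\Delta u=\lambda u&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega.\end{cases}
\]
In \cite{P60} P\'olya used test functions depending only on the distance from the boundary, now called web functions, to prove in the plane that
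\begin{equation}\label{polya}
T(\Omega)\ge\frac13\frac{|\Omega|^3}{P^2(\Omega)},\qquad\qquad
\sqrt{\lambda_1(\Omega)}\le\frac\pi2\frac{P(\Omega)}{|\Omega|},
\end{equation}
where $T(\Omega)$ is the torsional rigidity. Both inequalities hold in every dimension (see \cite{JS,Br,AMPS}). They are sharp, but equality is reached only in the limit along degenerating sets. We denote by $w_\Omega$ the minimal width of $\Omega$ and adopt the terminology of \cite{AMPS}.

\begin{definition}
Convex domains $\Omega_l$ are \emph{thinning} if $w_{\Omega_l}/\diam(\Omega_l)\to0$ as $l\to0$. They are \emph{thinning cylinders} if
\begin{equation}\label{cyl}
\Omega_l=l^{-\frac1{n-1}}C\times(-l/2,l/2)
\end{equation}
for a fixed bounded convex domain $C\subset\R^{n-1}$ of unit measure.
\end{definition}

The inequalities \eqref{polya} are by now well understood. Amato, Masiello, Paoli and Sannipoli \cite{AMPS} added to the first one a remainder involving $w_\Omega/\diam(\Omega)$. The optimal power of this ratio was obtained, for both inequalities, in \cite{AGS1}. For the sharp opposite bounds, of Makai type, we refer to \cite{AGS2,PP}.

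These results concern the bottom of the spectrum. Here we ask how precisely measure and perimeter determine \emph{each} eigenvalue of a convex set. Let $\omega_n$ be the measure of the unit ball and set
\[
\kappa_j(\Omega)=2\pi\Big(\frac{j}{\omega_n|\Omega|}\Big)^{1/n},\qquad j\ge0.
\]
Weyl's law states that $\sqrt{\lambda_j}/\kappa_j\to1$. For a fixed smooth domain the difference $\sqrt{\lambda_j}-\kappa_j$ is bounded, by Seeley's theorem \cite{Se}, but that theorem gives no bound in terms of measure and perimeter. The estimates with explicit dependence on the domain in \cite{NS,FL,JL} lose a logarithmic factor, also for convex sets. The loss disappears after averaging over the spectrum: see \cite{Kr,HPS} for sums of eigenvalues and \cite{FL} for Riesz means.

Our main result joins P\'olya's inequality and Weyl's law without any loss in either constant.

\begin{theorem}\label{t1}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain. Then, for every $j\ge1$,
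\begin{equation}\label{main}
\sqrt{\lambda_j(\Omega)}<\kappa_{j-1}(\Omega)+\frac\pi2\frac{P(\Omega)}{|\Omega|}.
\end{equation}
For every fixed $n$ and $j$ the constant $\pi/2$ is optimal, as thinning cylinders show. The coefficient $1$ of $\kappa_{j-1}$ is optimal as well.
\end{theorem}

For $j=1$ this is P\'olya's inequality. For an interval of the real line, the two sides of \eqref{main} are equal for every $j$.

The second result says that, whatever the index $j$, only thin domains can come close to the constant $\pi/2$. The case $j=1$, with another dimensional constant, is in \cite{AGS1}.

\begin{theorem}\label{t2}
Under the same assumptions, for every $j\ge1$,
\begin{equation}\label{quant}
\sqrt{\lambda_j(\Omega)}\le\kappa_{j-1}(\Omega)+\frac\pi2\frac{P(\Omega)}{|\Omega|}\Big(1-\frac1{120(n+1)}\,\frac{w_\Omega}{\diam(\Omega)}\Big).
\end{equation}
The exponent $1$ of $w_\Omega/\diam(\Omega)$ cannot be lowered in an estimate valid for all $j\geq1$.
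\end{theorem}

We also bound the eigenvalues from below.

\begin{theorem}\label{t3}
Under the same assumptions, for every $j\ge1$,
\begin{equation}\label{lower}
\sqrt{\lambda_j(\Omega)}\ge\kappa_j(\Omega)-\frac2{\sqrt n}\frac{P(\Omega)}{|\Omega|}.
\end{equation}
\end{theorem}

The constant $2/\sqrt n$ is not sharp. P\'olya's conjecture \cite{P61} predicts that it can be replaced by $0$, and Tang and Wang \cite{TW} have recently proved this for simply connected planar domains. Thus \eqref{lower} is of interest for $n\ge3$. Since $2/\sqrt n<\pi/2$, it suffices to determine the largest possible error in Weyl's law on convex sets.

\begin{cor}\label{cor}
For every $n\ge2$ and every $j\ge1$,
\[
\sup_\Omega\ \frac{|\Omega|}{P(\Omega)}\,\Big|\sqrt{\lambda_j(\Omega)}-\kappa_j(\Omega)\Big|=\frac\pi2,
\]
where $\Omega$ ranges over the bounded convex domains of $\R^n$. The supremum is not attained.
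\end{cor}

Let us describe the method. Products of a cut-off function and plane waves are classical test functions \cite{Kr,HPS}. They give the Weyl constant for sums of eigenvalues, but lose a fixed factor for a single eigenvalue. We use instead a web function times plane waves in $n-1$ variables, with coefficients that are arbitrary functions of the last variable. The energy becomes the quadratic form of a system of ordinary differential equations. Its index is bounded by traces through the matrix Pr\"ufer angles of Barrett and Atkinson \cite{Ba,At}, and the error is a commutator whose trace norm is controlled by the perimeter. The closest idea we know of is that of \cite{TW}, developed in \cite{Bau}, where the planar Weyl term appears as the total phase of a unitary monodromy along $\partial\Omega$. We do not use the results of those papers.

Section 2 contains the preliminaries and the two lemmas on which the method rests. Theorem \ref{t1} is proved in Section 3, and the remaining results in Section 4.

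\section{Notations and Preliminaries}

\subsection{Notations and basic facts}

We write $\ball$ for the unit ball, $R_\Omega$ for the inradius, and $W_n=\omega_n/(2\pi)^n$. Function spaces are complex. The trace norm and the Hilbert--Schmidt norm of a matrix are $\|\cdot\|_1$ and $\|\cdot\|_2$. The \emph{index} of a quadratic form is the largest dimension of a subspace on which it is negative definite. In particular,
\[
N(\Omega):=\#\{j:\lambda_j(\Omega)<1\}
\]
is the index of
\[
Q(u)=\int_\Omega\big(|\nabla u|^2-|u|^2\big)\,dx,\qquad u\in H^1_0(\Omega).
\]
All our statements are invariant under dilations, so it will be enough to estimate $N(\Omega)$.

For a bounded convex domain and $t>0$ we have (see \cite{BF,Sc,Br})
\begin{equation}\label{geo}
\frac{|\Omega|}{P(\Omega)}\ge\frac{R_\Omega}n,\qquad
R_\Omega\ge\frac{w_\Omega}{2\sqrt{n+1}},\qquad
|\Omega+t\ball|\le|\Omega|\Big(1+\frac{tP(\Omega)}{n|\Omega|}\Big)^n.
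\end{equation}
The second inequality follows from Steinhagen's theorem, and the third from the concavity of $t\mapsto|\Omega+t\ball|^{1/n}$. We also recall that the perimeter of convex sets is monotone under inclusion.

\subsection{Inner parallel sets}

Let $d$ be the signed distance from $\partial\Omega$, positive in $\Omega$. It is concave on $\R^n$. For $t>0$ let $\Omega_t=\{d>t\}$ and $P(t)=P(\Omega_t)$, with $P(t)=0$ if $t\ge R_\Omega$. Since $\Omega_t+t\ball\subset\Omega$, the set $\Omega$ contains a translate of $(1+t/\diam(\Omega))\Omega_t$. Hence
\begin{equation}\label{Pt}
P(t)\le P(\Omega)\Big(1+\frac{(n-1)t}{\diam(\Omega)}\Big)^{-1}.
\end{equation}
For $\ell>0$, let $G_\ell(t)$ be equal to $\frac{\pi t}{2\ell}$ for $t\le0$, to $\sin\frac{\pi t}{2\ell}$ for $0\le t\le\ell$, and to $1$ for $t\ge\ell$. Then $G_\ell\circ d$ is concave on $\R^n$. By the coarea formula, the web function $\varphi_\ell=(G_\ell\circ d)_+$ satisfies
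\begin{equation}\label{web}
\int\varphi_\ell^2=|\Omega|-J(\ell),\qquad
\int|\nabla\varphi_\ell|^2=\frac{\pi^2}{4\ell^2}J(\ell),\qquad
\int|\nabla(\varphi_\ell^2)|\le P(\Omega),
\end{equation}
where
\begin{equation}\label{J}
J(\ell):=\int_0^\ell\cos^2\Big(\frac{\pi t}{2\ell}\Big)P(t)\,dt<\frac\ell2P(\Omega).
\end{equation}

\subsection{Pr\"ufer angles}

\begin{lemma}\label{osc}
Let $E$ be a finite-dimensional Hilbert space and $I=[y_0,y_1]$. Let $A(y)$, $B(y)$ be Hermitian operators on $E$, continuous in $y\in I$, with $A(y)>0$. Denote by $\iota$ and $\iota_0$ the indices of
\[
q(\alpha)=\int_I\big(\langle A^{-1}\alpha',\alpha'\rangle-\langle B\alpha,\alpha\rangle\big)\,dy
\]
on $H^1(I;E)$ and on $H^1_0(I;E)$, respectively. Then
\begin{align}
\iota&\ge\frac1{2\pi}\int_I\big(\tr A+\tr B-\|A-B\|_1\big)\,dy,\label{free}\\
\iota_0&\le\frac1{2\pi}\int_I\big(\tr A+\tr B+\|A-B\|_1\big)\,dy.\label{fixed}
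\end{align}
\end{lemma}

\begin{proof}
The form $q$ decreases when $A$ or $B$ increases. We approximate $A$ and $B$ uniformly by Hermitian polynomials, strictly from below for \eqref{free} and from above for \eqref{fixed}. Thus we may assume that $A$ and $B$ are analytic, and for \eqref{free} it is enough to find a subspace of the required dimension on which $q\le0$.

Let $X,Y$ be the operator solutions of
\[
X'=AY,\qquad Y'=-BX,
\]
with $(X,Y)(y_0)=(\mathrm{Id},0)$ in the case of \eqref{free} and $(X,Y)(y_0)=(0,\mathrm{Id})$ in the case of \eqref{fixed}. The operator $X^*Y-Y^*X$ is constant, hence zero. Therefore $|(Y\pm iX)c|^2=|Xc|^2+|Yc|^2>0$ for $c\ne0$, and $U=(Y+iX)(Y-iX)^{-1}$ is unitary. By Rellich's theorem \cite[Ch.~II]{Ka}, $U(y)$ has an analytic orthonormal basis of eigenvectors $f_l(y)$, with eigenvalues $e^{2i\vartheta_l(y)}$ and $\vartheta_l$ real analytic. We take $\vartheta_l(y_0)=\pi/2$ in the first case and $\vartheta_l(y_0)=0$ in the second.

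The vectors $c_l=e^{-i\vartheta_l}(Y-iX)^{-1}f_l$ form a basis of $E$ and satisfy
\[
Xc_l=\sin\vartheta_l\,f_l,\qquad Yc_l=\cos\vartheta_l\,f_l.
\]
Differentiate these identities, take the scalar product of the first with $Yc_l$ and of the second with $Xc_l$, and subtract. The terms containing $c_l'$ and $f_l'$ cancel, and we get
\begin{equation}\label{prufer}
\vartheta_l'=\cos^2\vartheta_l\,\langle Af_l,f_l\rangle+\sin^2\vartheta_l\,\langle Bf_l,f_l\rangle.
\end{equation}
Consequently,
\begin{equation}\label{speed}
\Big|2\sum_l\vartheta_l'-\tr A-\tr B\Big|\le\sum_l|\langle(A-B)f_l,f_l\rangle|\le\|A-B\|_1.
\end{equation}
By \eqref{prufer}, $\vartheta_l'>0$ whenever $\vartheta_l\in\pi\mathbb Z$. So we can write $\vartheta_l(y_1)=\pi k_l+r_l$, with an integer $k_l\ge0$ and $0<r_l\le\pi$, and $\sin\vartheta_l$ has exactly $k_l$ zeros in $(y_0,y_1)$.

\emph{Proof of \eqref{free}.} Consider the pairs $(l,t)$ such that either $t\in(y_0,y_1)$ and $\sin\vartheta_l(t)=0$, or $t=y_1$ and $r_l\ge\pi/2$. Their number is at least $\frac1\pi\sum_l(\vartheta_l(y_1)-\pi/2)$. To each pair we associate the function $\alpha_{l,t}\in H^1(I;E)$ equal to $X(y)c_l(t)$ for $y\le t$ and to $0$ for $y>t$. These functions are linearly independent: if a combination vanishes, look just to the left of the largest $t$ involved, and use that $X(\cdot)c$ vanishes on an interval only if $c=0$. Since $Y(y_0)=0$, an integration by parts gives, for $t\le t'$,
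\[
q(\alpha_{l,t},\alpha_{l',t'})=\langle X(t)c_l(t),Y(t)c_{l'}(t')\rangle.
\]
This is zero unless $t=t'=y_1$ and $l=l'$, in which case it equals $\sin r_l\cos r_l\le0$. So $q\le0$ on the span of these functions, and \eqref{free} follows from \eqref{speed}.

\emph{Proof of \eqref{fixed}.} The min-max eigenvalues of $q$ on $H^1_0((y_0,t);E)$ are continuous in $t$ and positive for $t$ close to $y_0$. Each of them that is negative at $t=y_1$ must vanish at some $t\in(y_0,y_1)$. The null space at $t$ consists of the functions $X(\cdot)c$ with $X(t)c=0$. Hence
\[
\iota_0\le\sum_{y_0<t<y_1}\dim\ker X(t)=\sum_lk_l\le\frac1\pi\sum_l\vartheta_l(y_1),
\]
and we conclude by \eqref{speed}.
\end{proof}

\subsection{Plane waves on a shifted lattice}\label{waves}

We write $x=(z,y)\in\R^{n-1}\times\R$. Let $\Sigma=(-L/2,L/2)^{n-1}$ and $I=[-L/2,L/2]$, with $L$ so large that $\overline\Omega$ and the supports of all the cut-off functions below lie in the interior of $\Sigma\times I$. For every $\theta\in[0,2\pi/L)^{n-1}$ the functions
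\[
e_\xi(z)=L^{-\frac{n-1}2}e^{i\xi\cdot z},\qquad\xi\in\Lambda:=\theta+\frac{2\pi}L\mathbb Z^{n-1},
\]
are an orthonormal basis of $L^2(\Sigma)$. Let $E$ be the span of those with $|\xi|<1$, and let $\Pi$ be the orthogonal projection onto $E$. We identify a function of $\xi$ with the corresponding diagonal operator. The most important one is
\[
h(\xi)=\sqrt{1-|\xi|^2},\qquad\text{so that }h^2=1+\Delta_z\ \text{ on }E.
\]
For a bounded function $f(z,y)$ we denote by $[f]$ the operator $\Pi f(\cdot,y)\Pi$ on $E$. It depends on $y$ and has entries
\[
[f]_{\xi\eta}=L^{1-n}\int_\Sigma f(z,y)e^{-i(\xi-\eta)\cdot z}\,dz.
\]

Let $\E$ denote the mean with respect to $\theta$. Let $\M(F)$ denote the mean of $F(\xi)$ when $(\xi,h(\xi))$ is uniformly distributed on the upper half of $\mathbb S^{n-1}$. The area element of the hemisphere is $d\xi/h$, and so
\begin{equation}\label{mean}
S(F):=L^{1-n}\sum_{\xi\in\Lambda,\ |\xi|<1}\frac{F(\xi)}{h(\xi)}\qquad\text{satisfies}\qquad
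\E\,S(F)=\int_{|\xi|<1}\frac{F}{h}\,\frac{d\xi}{(2\pi)^{n-1}}=\pi nW_n\,\M(F).
\end{equation}
Since $\M(h^2)=1/n$, it follows that
\begin{equation}\label{traces}
\frac1\pi\,\E\int_I\tr(h[f])\,dy=W_n\int f\,dx,\qquad
\frac1\pi\,\E\int_I\tr(h^{-1}[f])\,dy=nW_n\int f\,dx.
\end{equation}

Set $s=\log h-\M(\log h)$ and $\tau_n^2=\M(s^2)$. The variable $h^2$ has the Beta distribution with parameters $\frac12,\frac{n-1}2$. Thus $4\tau_n^2=\psi'(\frac12)-\psi'(\frac n2)$, where $\psi=\Gamma'/\Gamma$. As $\psi'>0$, $\psi'(\frac12)=\pi^2/2$ and $\psi'(1)=\pi^2/6$, we have $\tau_2=\pi/\sqrt{12}$ and $\tau_n<\pi/\sqrt8$. Hence the constants $\beta_n:=\frac14\tau_n(\sqrt n+\sqrt{n-1})$ satisfy
\begin{equation}\label{beta}
\frac2\pi\beta_2=\frac{1+\sqrt2}{4\sqrt3},\qquad\frac2\pi\beta_n<\sqrt{\frac n8}.
\end{equation}

The next lemma is where the perimeter appears. The use of positive definite functions to bound norms of commutators is a known device, see \cite{BP}.

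\begin{lemma}\label{comm}
Let $\rho$ be a real Lipschitz function with compact support, and set
\[
A_\rho=h^{1/2}[\rho]h^{1/2},\qquad B_\rho=\tfrac12h^{-1/2}\big(h^2[\rho]+[\rho]h^2\big)h^{-1/2}.
\]
Then $\tr A_\rho=\tr B_\rho=\tr(h[\rho])$. Moreover, if $y$ is suitably chosen among the $n$ coordinates,
\begin{equation}\label{commest}
\frac1{2\pi}\,\E\int_I\|A_\rho-B_\rho\|_1\,dy\le W_n\beta_n\int|\nabla\rho|\,dx.
\end{equation}
\end{lemma}

\begin{proof}
The equality of the traces is clear. By the concavity of the square root, the mean of $|\nabla_z\rho|$ over the $n$ choices of $y$ is at most $\sqrt{(n-1)/n}\,|\nabla\rho|$. So we can choose $y$ such that
\begin{equation}\label{axis}
\int|\nabla_z\rho|\,dx\le\sqrt{\frac{n-1}n}\int|\nabla\rho|\,dx.
\end{equation}
The entries of $B_\rho-A_\rho$ are $[\rho]_{\xi\eta}(h(\xi)-h(\eta))^2/\big(2\sqrt{h(\xi)h(\eta)}\big)$. We have
\[
(h(\xi)-h(\eta))^2=-(\xi-\eta)\cdot(\xi+\eta)\,\tanh\frac{s(\xi)-s(\eta)}2,\qquad
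-(\xi-\eta)[\rho]_{\xi\eta}=i[\nabla_z\rho]_{\xi\eta}.
\]
The function
\[
\chi(t)=\frac{\tanh(t/2)}t=\sum_{k\ge0}\frac4{t^2+(2k+1)^2\pi^2}
\]
is positive definite, because each summand is, and $\chi(0)=1/2$. Hence the matrix
\[
G_{\xi\eta}=L^{1-n}\,\frac{\chi(s(\xi)-s(\eta))}{\sqrt{h(\xi)h(\eta)}}
\]
is positive semidefinite. For real diagonal operators $F_1,F_2$ this gives
\begin{equation}\label{CS}
\|F_1GF_2\|_1\le\|F_1G^{1/2}\|_2\,\|G^{1/2}F_2\|_2=\tfrac12\sqrt{S(F_1^2)S(F_2^2)}.
\end{equation}
For a unit vector $\nu\in\R^{n-1}$ let $a(\xi)=\xi\cdot\nu$ and $K_\nu=asG-aGs+sGa-Gas$. The identities above say that
\[
B_\rho-A_\rho=\frac i2\int_\Sigma|\nabla_z\rho|\;U_zK_{\nu(z,y)}U_z^*\,dz,
\]
where $\nu(z,y)$ is the direction of $\nabla_z\rho$ and $U_z$ is the unitary diagonal operator $e^{-i\xi\cdot z}$. By rotation invariance, $\M(a^2)=1/n$ and $\M(a^2s^2)=\M(|\xi|^2s^2)/(n-1)\le\tau_n^2/(n-1)$. From \eqref{CS}, the Cauchy--Schwarz inequality in $\theta$ and \eqref{mean} we obtain
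\[
\E\|K_\nu\|_1\le\E\Big(\sqrt{S(a^2s^2)S(1)}+\sqrt{S(a^2)S(s^2)}\Big)\le\pi nW_n\tau_n\Big(\frac1{\sqrt{n-1}}+\frac1{\sqrt n}\Big).
\]
Integrating in $(z,y)$ and using \eqref{axis}, we get \eqref{commest}.
\end{proof}

\section{Proof of Theorem \ref{t1}}

The proof has three steps. We first bound $N(\Omega)$ from below in two ways, then combine the two bounds, and finally prove the sharpness.

\subsubsection*{Step 1: two lower bounds for the counting function}

The first bound is effective when $\Omega$ is large compared with the wavelength. The second covers the remaining range.

\begin{prop}\label{two}
Let $\Phi\le1$ be a concave Lipschitz function on $\R^n$ with $\emptyset\ne\{\Phi>0\}\subset\Omega$. Set $\varphi=\Phi_+$, $m=\int\varphi^2$ and $g=\int|\nabla\varphi|^2$. Then
\begin{align}
N(\Omega)&\ge W_n\Big(m-ng-\beta_n\int|\nabla(\varphi^2)|\Big),\label{high}\\
N(\Omega)&\ge c_nW_n\,m\Big(1-\frac gm\Big)_+^{\frac{n+1}2},\qquad c_n:=\frac{4\,\omega_{n-1}}{(n+1)\,\omega_n}.\label{low}
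\end{align}
\end{prop}

\begin{proof}
Convolution with an even mollifier preserves concavity and, by Jensen's inequality, does not increase $\Phi$. The positive parts converge in $H^1$, so we may assume that $\Phi$ is smooth. Let $\rho=\varphi^2$, choose $y$ as in Lemma \ref{comm}, and set
\[
V=|\nabla_z\varphi|^2-\varphi\,\Phi_{yy}.
\]
Then $V\ge0$ by concavity, and $\int V=g$ by an integration by parts.

If $v\in H^1(I;E)$, then $\varphi v\in H^1_0(\Omega)$. Integrating by parts in $y$ we find
\[
\int|\partial_y(\varphi v)|^2\,dx=\int\big(\rho|v'|^2-\varphi\Phi_{yy}|v|^2\big)\,dx.
\]
Since $\rho\le1$, it follows that
\begin{equation}\label{Qv}
Q(\varphi v)\le\int_I\big(\|v'\|^2-\langle Hv,v\rangle\big)\,dy,
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(\Sigma)$ and $H(y)$ is the Hermitian operator on $E$ defined by
\[
\langle Hv,v\rangle=\int_\Sigma\big(|\varphi v|^2-|\nabla_z(\varphi v)|^2+\varphi\Phi_{yy}|v|^2\big)\,dz
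=\int_\Sigma\big(\rho\,(|v|^2-|\nabla_zv|^2)+\varphi\,\Delta\Phi\,|v|^2\big)\,dz.
\]
The first expression shows that $H\le\mathrm{Id}$, and the second that $H$ is continuous in $y$. From $|\nabla_z(\varphi v)|^2=\re\big(\nabla_z(\rho v)\cdot\nabla_z\bar v\big)+|\nabla_z\varphi|^2|v|^2$ we also get
\begin{equation}\label{H}
H=\tfrac12\big(h^2[\rho]+[\rho]h^2\big)-[V].
\end{equation}

\emph{Proof of \eqref{high}.} Write $v=h^{-1/2}\alpha$ and, for $0<\varepsilon<1$, set
\[
A=(1-\varepsilon)A_\rho+\varepsilon h,\qquad B=h^{-1/2}Hh^{-1/2}=B_\rho-h^{-1/2}[V]h^{-1/2}.
\]
We have $0<A\le h$, so $\|v'\|^2\le\langle A^{-1}\alpha',\alpha'\rangle$, and \eqref{Qv} gives $Q(\varphi v)\le q(\alpha)$. In particular, the map $\alpha\mapsto\varphi v$ is injective on every subspace where $q$ is negative definite, and $N(\Omega)\ge\iota$. We apply \eqref{free} and let $\varepsilon\to0$. Since $V\ge0$, the trace norm of $h^{-1/2}[V]h^{-1/2}$ equals its trace, and therefore
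\[
N(\Omega)\ge\frac1\pi\int_I\Big(\tr(h[\rho])-\tr(h^{-1}[V])-\frac12\|A_\rho-B_\rho\|_1\Big)\,dy.
\]
Taking the mean in $\theta$ and using \eqref{traces} and \eqref{commest}, we obtain \eqref{high}.

\emph{Proof of \eqref{low}.} We may assume that $g<m$, and we put $r=\sqrt{1-g/m}$. Replace $E$ by the span of the $e_\xi$ with $|\xi|<r$. Take $\alpha=v$ and $A=\mathrm{Id}$, and let $B$ be the compression of $H$ to this space. Now $B\le A$, so $\|A-B\|_1=\tr A-\tr B$. By \eqref{Qv}, \eqref{free} and \eqref{H},
\[
N(\Omega)\ge\frac1\pi\int_I\tr B\,dy=\frac{L^{1-n}}\pi\sum_{\xi\in\Lambda,\ |\xi|<r}\big(m(1-|\xi|^2)-g\big).
\]
The mean in $\theta$ of the right-hand side is
\[
\frac{m}{\pi(2\pi)^{n-1}}\int_{|\xi|<r}(r^2-|\xi|^2)\,d\xi=c_nW_n\,m\,r^{n+1}.\qedhere
\]
\end{proof}

\subsubsection*{Step 2: proof of inequality \eqref{main}}

The following elementary lemma shows that the ranges of the two bounds overlap in every dimension. Set
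\[
\gamma_2=\frac15,\quad b_2=1.77,\qquad\qquad\gamma_n=\frac2{5\sqrt n},\quad b_n=1.36\sqrt n\quad(n\ge3).
\]

\begin{lemma}\label{num}
For every $n\ge2$:
\begin{enumerate}
\item[(i)] $\sqrt n+\frac2\pi\beta_n\le\frac{359}{360}\,b_n$;
\item[(ii)] $1-b_n\gamma>(1-\gamma)^n$ for $0<\gamma\le\gamma_n$;
\item[(iii)] $c_n(1-\gamma/2)^{\frac{1-n}2}(1-\gamma)^{\frac{n+1}2}>(1-\gamma)^n$ for $\gamma_n\le\gamma<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{beta}, the left-hand side is less than $1.763$ for $n=2$ and less than $1.354\sqrt n$ for every $n$.

(ii) The two sides agree at $\gamma=0$ and the right-hand side is convex, so it is enough to consider $\gamma=\gamma_n$. For $n=2$ the inequality reads $0.646>0.64$. For $n\ge3$ the left-hand side is $0.456$, while $(1-\gamma_3)^3<0.455$ and $(1-\gamma_n)^n\le e^{-4/5}<0.45$ for $n\ge4$.

(iii) The inequality is equivalent to $[(1-\gamma/2)(1-\gamma)]^{n-1}<c_n^2$, so again we only need $\gamma=\gamma_n$. For $n=2$ it reads $18/25<64/(9\pi^2)$, which holds because $\pi^2<9.87<800/81$.

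Let $n\ge3$. We have $c_3=3/4$, $c_4=32/(15\pi)$ and $c_{n+2}=\frac{n+2}{n+3}c_n$. The recursion gives $(n+3)c_{n+2}^2\ge(n+1)c_n^2$, and so $(n+1)c_n^2\ge9/4$ for all $n\ge3$. Put $t=(n-1)/\sqrt n$; then $t\ge1$ and $t^2+3>n+1$. The function $e^{3t/5}/(t^2+3)$ is increasing, since $2t/(t^2+3)\le1/\sqrt3<3/5$, and it exceeds $4/9$ at $t=1$. Therefore
\[
[(1-\gamma_n/2)(1-\gamma_n)]^{n-1}\le e^{-3t/5}<\frac9{4(n+1)}\le c_n^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{main}]
After a dilation we may assume that the right-hand side of \eqref{main} equals $1$. Set
\[
\gamma=\frac\pi2\frac{P(\Omega)}{|\Omega|}\in(0,1].
\]
Then $\kappa_{j-1}=1-\gamma$, that is, $j-1=W_n|\Omega|(1-\gamma)^n$. So the inequality $\lambda_j<1$ is equivalent to
\begin{equation}\label{goal}
N(\Omega)>W_n|\Omega|(1-\gamma)^n.
\end{equation}
We distinguish two cases.

1) Let $\gamma\le\gamma_n$. We apply \eqref{high} to $\varphi_\ell$ with $\ell=\frac\pi2\sqrt n$. By \eqref{web}, $m-ng=|\Omega|-2J(\ell)$, and \eqref{J} gives
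\begin{equation}\label{case1}
N(\Omega)\ge W_n\Big(|\Omega|-\Big(\frac\pi2\sqrt n+\beta_n\Big)P(\Omega)\Big).
\end{equation}
By Lemma \ref{num}(i), the right-hand side is at least $W_n|\Omega|(1-b_n\gamma)$. Now \eqref{goal} follows from Lemma \ref{num}(ii).

2) Let $\gamma>\gamma_n$. We use $\varphi_\ell$ with $\ell=\pi/2$. By \eqref{web} and \eqref{J},
\begin{equation}\label{mg}
m>\Big(1-\frac\gamma2\Big)|\Omega|,\qquad g<\frac\gamma2|\Omega|.
\end{equation}
If $\gamma=1$, then $Q(\varphi_\ell)=g-m<0$, so $N(\Omega)\ge1$, which is \eqref{goal}. Let $\gamma<1$. The right-hand side of \eqref{low} is non-decreasing in $m$ and non-increasing in $g$, so
\[
N(\Omega)\ge c_nW_n|\Omega|\,(1-\gamma/2)^{\frac{1-n}2}(1-\gamma)^{\frac{n+1}2}.
\]
Now \eqref{goal} follows from Lemma \ref{num}(iii).
\end{proof}

\subsubsection*{Step 3: proof of the sharpness of \eqref{main}}

\begin{proof}
The cylinders \eqref{cyl} have unit measure, so $\kappa_j(\Omega_l)$ does not depend on $l$. Moreover,
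\begin{equation}\label{cylest}
P(\Omega_l)=\frac2l\Big(1+\frac12\mathcal H^{n-2}(\partial C)\,l^{\frac n{n-1}}\Big),\qquad\lambda_j(\Omega_l)\ge\frac{\pi^2}{l^2}.
\end{equation}
Together with \eqref{main}, this shows that for every fixed $j$
\begin{equation}\label{limit}
\lim_{l\to0}\frac{|\Omega_l|}{P(\Omega_l)}\Big(\sqrt{\lambda_j(\Omega_l)}-\kappa_{j-1}(\Omega_l)\Big)
=\lim_{l\to0}\frac{|\Omega_l|}{P(\Omega_l)}\Big(\sqrt{\lambda_j(\Omega_l)}-\kappa_j(\Omega_l)\Big)=\frac\pi2.
\end{equation}
Finally, by Weyl's law, \eqref{main} fails for large $j$ if $\kappa_{j-1}$ is multiplied by a constant smaller than $1$.
\end{proof}

\section{The quantitative results}

\subsubsection*{Proof of Theorem \ref{t2}}

\begin{proof}
Set
\[
\delta=\frac{w_\Omega}{120(n+1)\diam(\Omega)}\le\frac1{360},\qquad\gamma=\frac\pi2(1-\delta)\frac{P(\Omega)}{|\Omega|},
\]
and dilate $\Omega$ so that $\kappa_{j-1}+\gamma=1$. As before, it is enough to prove \eqref{goal}.

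If $\gamma\le\gamma_n$, then \eqref{case1} and Lemma \ref{num}(i) still give $N(\Omega)\ge W_n|\Omega|(1-b_n\gamma)$, because $1-\delta\ge359/360$. We conclude by Lemma \ref{num}(ii).

If $\gamma>\gamma_n$, we take $\ell=\frac\pi2(1-\delta)=\gamma|\Omega|/P(\Omega)$. Since $\gamma_n\ge1/(3\sqrt{n+1})$, the first two inequalities in \eqref{geo} yield
\[
\frac{(n-1)\ell}{\diam(\Omega)}\ge\frac{\gamma R_\Omega}{2\diam(\Omega)}\ge\frac{w_\Omega}{12(n+1)\diam(\Omega)}=10\delta.
\]
By \eqref{Pt}, $P(\ell t)\le P(\Omega)/(1+10\delta t)\le P(\Omega)(1-8\delta t)$ for $0<t\le1$. As
\[
\int_0^12t\cos^2\frac{\pi t}2\,dt=\frac12-\frac2{\pi^2}>\frac14,
\]
we get
\[
J(\ell)<\frac\ell2P(\Omega)(1-2\delta)\le(1-\delta)^2\,\frac\gamma2|\Omega|.
\]
By \eqref{web}, the function $\varphi_\ell$ satisfies \eqref{mg}, and we conclude as in case 2) above.

For the sharpness of the exponent, take $j=1$ and the cylinders \eqref{cyl}. By \eqref{cylest},
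\[
1-\frac2\pi\frac{|\Omega_l|}{P(\Omega_l)}\sqrt{\lambda_1(\Omega_l)}\le\frac12\mathcal H^{n-2}(\partial C)\,l^{\frac n{n-1}},
\]
while $w_{\Omega_l}/\diam(\Omega_l)\sim l^{\frac n{n-1}}/\diam(C)$ as $l\to0$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{t3}}

\begin{proof}
Let $\ell=2\sqrt n$. We will show that
\begin{equation}\label{outer}
N(\Omega)\le W_n|\Omega+\ell\ball|.
\end{equation}
Set $\rho=(1-\dist(\cdot,\Omega)/\ell)_+$ and $p=(|\Omega+\ell\ball|-|\Omega|)/\ell$. Since $P(\Omega+t\ball)$ increases with $t$, the coarea formula gives
\begin{equation}\label{rho}
\int\rho\le|\Omega|+\frac{p\ell}2,\qquad\int|\nabla\rho|\le p,\qquad\int|\nabla\rho|^2\le\frac p\ell.
\end{equation}
Fix a subspace $\mathcal U\subset C_c^\infty(\Omega)$ of dimension $N(\Omega)$ on which $Q$ is negative definite. After a mollification, which preserves \eqref{rho}, we may assume that $\rho$ is smooth, $0\le\rho\le1$, and $\rho=1$ on the supports of the functions of $\mathcal U$. We choose $y$ as in Lemma \ref{comm}.

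\emph{Reduction to Lemma \ref{osc}.} Let $\mu$ be the diagonal operator $\mu(\xi)=(|\xi|^2-1)_+^{1/2}$, $\xi\in\Lambda$. For $u\in\mathcal U$ put $v=\Pi u(\cdot,y)$ and $\alpha=h^{1/2}v\in H^1_0(I;E)$. Then
\[
Q(u)=\int_I\big(\|\partial_yu\|^2-\|hv\|^2+\|\mu u\|^2\big)\,dy.
\]
The function $(1+\Delta_z)u=h^2v-\mu^2u$ is supported where $\rho=1$, so it has the same scalar product with $v$ and with $\rho v$. Therefore
\[
\|hv\|^2=\re\langle h^2v,\rho v\rangle-\re\langle\mu u,\mu(\rho v)\rangle
\le\langle B_\rho\alpha,\alpha\rangle+\|\mu u\|^2+\langle D\alpha,\alpha\rangle,
\]
where $D(y)\ge0$ is defined by $\langle D\alpha,\alpha\rangle=\frac14\|\mu(\rho h^{-1/2}\alpha)\|^2$.

Let $A=A_\rho+\varepsilon\,\mathrm{Id}$ and $B=B_\rho+D$. For every $c\in E$,
\[
|\langle\alpha',c\rangle|^2=|\langle\partial_yu,\sqrt\rho\,h^{1/2}c\rangle|^2\le\|\partial_yu\|^2\langle Ac,c\rangle.
\]
The choice $c=A^{-1}\alpha'$ gives $\langle A^{-1}\alpha',\alpha'\rangle\le\|\partial_yu\|^2$. Hence $q(\alpha)\le Q(u)$, and $N(\Omega)\le\iota_0$. We apply \eqref{fixed}, let $\varepsilon\to0$ and take the mean in $\theta$. By \eqref{traces}, \eqref{commest} and \eqref{rho},
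\begin{equation}\label{upper}
N(\Omega)\le W_n\Big(|\Omega|+\frac{p\ell}2+\beta_np\Big)+\frac1\pi\,\E\int_I\tr D\,dy.
\end{equation}

\emph{Estimate of the last term.} For $\zeta\in\frac{2\pi}L\mathbb Z^{n-1}$ let $\rho_\zeta=\int_I|\langle\rho(\cdot,y),e_\zeta\rangle|^2\,dy$. Expanding $\rho e_\xi$ in the basis $(e_{\xi+\zeta})_\zeta$ and using \eqref{mean}, we find
\begin{equation}\label{trD}
\frac1\pi\,\E\int_I\tr D\,dy=\frac{nW_n}4\sum_\zeta\rho_\zeta\,F(\zeta),\qquad
F(\zeta)=\M\big((|\zeta|^2+2\xi\cdot\zeta-h^2)_+\big).
\end{equation}
To bound $F$, write $(\xi\cdot\zeta/|\zeta|,h)=r(\cos t,\sin t)$. The angle $t$ is uniform in $(0,\pi)$ and independent of $r$, and $\M(r^2)=2/n$. The quantity $(2\xi\cdot\zeta-h^2)_+$ vanishes for $t\ge\pi/2$, and for $t<\pi/2$ it is at most $\cos t\,(2|\zeta|r-r^2\sin^2t)_+$. Its mean in $t$ is thus at most
\[
\frac1\pi\int_0^\infty(2|\zeta|r-r^2\sigma^2)_+\,d\sigma=\frac{2^{5/2}}{3\pi}\,r^{1/2}|\zeta|^{3/2}.
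\]
Since $\M(r^{1/2})\le(2/n)^{1/4}$ and $2^{11/4}/(3\pi)<3/4$, we obtain
\begin{equation}\label{F}
F(\zeta)\le|\zeta|^2+\tfrac34\,n^{-1/4}|\zeta|^{3/2}.
\end{equation}

By \eqref{rho}, $\sum|\zeta|^2\rho_\zeta\le p/\ell$. Extend $\rho$ periodically in $z$, and let $Z$ be a standard Gaussian vector in $\R^{n-1}$. By Parseval's identity and $0\le\rho\le1$,
\[
\Theta(t):=\sum_\zeta\big(1-e^{-t|\zeta|^2}\big)\rho_\zeta
=\frac12\,\E_Z\int_{\Sigma\times I}|\rho(z+\sqrt{2t}Z,y)-\rho(z,y)|^2\,dx
\le\frac{\sqrt{2t}}2\,\E_Z\int_{\Sigma\times I}|Z\cdot\nabla_z\rho|\,dx.
\]
Hence $\Theta(t)\le p\min\{t/\ell,\sqrt{t/\pi}\}$. Splitting the next integral at $t=\ell^2/\pi$, we get
\begin{equation}\label{frac}
\sum_\zeta|\zeta|^{3/2}\rho_\zeta=\frac3{4\Gamma(1/4)}\int_0^\infty\Theta(t)\,t^{-7/4}\,dt
\le\frac{6}{\Gamma(1/4)\pi^{1/4}}\,\frac p{\sqrt\ell}\le\frac54\,\frac p{\sqrt\ell}.
\end{equation}

\emph{Conclusion.} By \eqref{beta}, $\beta_n<0.56\sqrt n$. Combining \eqref{upper}--\eqref{frac} and recalling that $\ell=2\sqrt n$, we have
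\[
\frac{N(\Omega)}{W_n}\le|\Omega|+p\sqrt n\Big(1+0.56+\frac18+\frac{15}{64\sqrt2}\Big)\le|\Omega|+p\ell,
\]
which is \eqref{outer}. Now let $k>\sqrt{\lambda_j(\Omega)}$. Applying \eqref{outer} and the last inequality in \eqref{geo} to $k\Omega$, we get
\[
j\le N(k\Omega)\le W_n|\Omega|\Big(k+\frac2{\sqrt n}\frac{P(\Omega)}{|\Omega|}\Big)^n.
\]
Letting $k\to\sqrt{\lambda_j(\Omega)}$ proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\kappa_{j-1}<\kappa_j$ and $2/\sqrt n\le\sqrt2<\pi/2$, Theorems \ref{t1} and \ref{t3} give
\[
\Big|\sqrt{\lambda_j(\Omega)}-\kappa_j(\Omega)\Big|<\frac\pi2\frac{P(\Omega)}{|\Omega|}.
\]
By \eqref{limit}, the constant cannot be improved.
\end{proof}

\begin{open}
The following questions remain.
\begin{itemize}
\item Can the constant $2/\sqrt n$ in \eqref{lower} be replaced by $0$ when $n\ge3$? This is P\'olya's conjecture for convex sets, which our argument does not reach.
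\item In the plane, \eqref{polya} holds for simply connected domains. Is the same true of \eqref{main}? The proof of Proposition \ref{two} uses convexity through the sign of $\Phi_{yy}$.
\item For a fixed $j\ge2$, what is the optimal exponent of $w_\Omega/\diam(\Omega)$ in \eqref{quant}?
\end{itemize}
\end{open}

\end{document}
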